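\documentclass[a4paper,11pt,reqno]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsthm,mathrsfs,slashed}
\usepackage[margin=1in]{geometry}
\usepackage{enumitem}
\usepackage{hyperref}
\setenumerate{font=\upshape,label=(\roman*),itemsep=0.1cm}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Dfn}[Thm]{Definition}
\newtheorem{Rem}[Thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\diff}{\mathrm{d}}
\newcommand{\Y}{\mathrm{Y}}
\newcommand{\sff}{\mathrm{I\!I}}
\newcommand{\iprod}{\mathbin{\lrcorner}}
\newcommand{\Fer}{\mathscr{F}}
\newcommand{\Hig}{\mathscr{H}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\dirac}{\slashed{\mathrm{D}}{}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
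\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Scal}{Scal}
\DeclareMathOperator{\Riem}{Riem}

\title[The Standard Model on spacetimes of expanding type]{A short proof of global existence for the Standard Model on spacetimes of expanding type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The classical Standard Model is a system of Yang--Mills, Higgs and Dirac equations. For the conformal Higgs potential, Branding and Sobak proved that small initial data on a four-dimensional spacetime of expanding type give rise to a unique future global solution.

We give a shorter proof, at the same regularity. A single contraction solves the squared equations on the whole conformal time interval, and a single $L^2$ estimate returns the original equations. Local existence theory, nonlinear energy estimates and a continuation argument are not needed.
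\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Before quantization, the Standard Model of particle physics is a geometric variational problem for a connection, a scalar field and a spinor field. With a suitable Higgs potential its field equations are conformally invariant in dimension four. A universe that expands fast enough has only a finite amount of conformal time left, so small fields should have no time to blow up. Branding and Sobak \cite{BS} made this into a theorem. The purpose of this note is to prove their theorem by a more direct route.

\subsection{Setting}

Let $(M,h)$ be a four-dimensional globally hyperbolic spin spacetime, foliated by Cauchy hypersurfaces as
\[
 M=\R\times\Sigma,\qquad h=-N^2\,\diff t^2+g_t .
\]
Let $G$ be a compact Lie group and $P=\R\times P^\Sigma\to M$ a principal $G$-bundle. The unknowns are a connection $\omega$, a Higgs field $\Phi\in\Gamma(\Hig)$ and a twisted chiral spinor $\Psi\in\Gamma(\Fer_+)$. They form a \emph{conformal Standard Model triplet} if
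\begin{subequations}\label{eq-sm}
\begin{align}
 \diff_\omega^*F_\omega&=J,\label{eq-ym}\\
 \Box_\omega\Phi&=\tfrac16\Scal\Phi+\lambda|\Phi|^2\Phi+y(\Psi),\label{eq-higgs}\\
 \dirac_\omega\Psi+\Y_\Phi\Psi&=0.\label{eq-dirac}
\end{align}
\end{subequations}
Here $\lambda\in\R$. The bundles, the current $J$ and the Yukawa terms $y,\Y$ are defined in \S\ref{sec-structure}. We write $F_\omega=\diff t\wedge E_\omega+B_\omega$ with $E_\omega$ and $B_\omega$ spatial.

Given a smooth function $s:\R\to(0,\infty)$, put
\[
 \tau=\int_0^t\frac{\diff t'}{s(t')},\qquad \tilde g_t=(Ns)^{-2}g_t,\qquad \tilde h=(Ns)^{-2}h=-\diff\tau^2+\tilde g_t,
\]
and let $\sff$ be the second fundamental form of the slices in $(M,\tilde h)$.

\begin{Dfn}[\cite{BS}]\label{def-expanding}
The spacetime is of \emph{expanding type}, with scale factor $s$ and order $k+1$, if the following hold uniformly for $t\ge0$.
\begin{enumerate}
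 \item The function $1/s$ is bounded, and $T=\int_0^\infty\diff t/s<\infty$.
 \item The functions $N$, $1/N$, $\partial_tN$ and their spatial derivatives are bounded.
 \item The injectivity radius of $\tilde g_t$ has a positive lower bound, $\Riem_{\tilde g_t}$ is bounded in $C^{k+1}(\tilde g_t)$, and $\tilde g_t-\tilde g_0$ is bounded in $C^{k+3}(\tilde g_0)$ and in $C^{k+3}(\tilde g_t)$.
 \item The tensor $\sff$ is bounded in $C^{k+1}(\tilde g_t)$, and $\widetilde\nabla_{\partial_\tau}\sff$ is bounded in $C^k(\tilde g_t)$.
\end{enumerate}
\end{Dfn}

A smooth connection $\sigma^0$ on $P^\Sigma$ pulls back to a connection $\omega^0$ on $P$. All pointwise norms and all Sobolev norms $\|\cdot\|_m=\|\cdot\|_{H^m}$ on the slices are formed with $\tilde g_t$ and $\sigma^0$, see \S\ref{sec-foliation}. The \emph{rescaled fields} are
\begin{equation}\label{eq-rescaled}
 \tilde u=(F_\omega,\widetilde\Phi,\widetilde\Psi)=\big(\diff\tau\wedge sE_\omega+B_\omega,\ Ns\,\Phi,\ (Ns)^{3/2}\,\Psi\big).
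\end{equation}
The $\partial_t$-component of \eqref{eq-ym} at $t=0$ involves only the initial data. It is the \emph{Gauss constraint}, which the data of any solution must satisfy.

\subsection{Main result}

\begin{Thm}[Branding--Sobak]\label{thm-main}
Let $k\ge2$ be an integer and let $(M,h)$ be of expanding type, with scale factor $s$ and order $k+1$. Then there are $\varepsilon,C>0$ with the following property. Let $\sigma^0$ be a smooth connection on $P^\Sigma$ of bounded geometry of order $k+1$. Let $\eta^0,E^0,\Phi^0,\Psi^0\in H^{k+1}$ and $\Phi^1\in H^k$ satisfy the Gauss constraint and
\begin{equation}\label{eq-small}
 \|F_{\sigma^0+\eta^0}\|_{k+1}+\|\eta^0\|_{k+1}+\|E^0\|_{k+1}+\|\Phi^0\|_{k+1}+\|\Phi^1\|_k+\|\Psi^0\|_{k+1}<\varepsilon .
\end{equation}
\begin{enumerate}
 \item On $[0,\infty)\times\Sigma$ there is a unique conformal Standard Model triplet $(\omega^0+\eta,\Phi,\Psi)$, with $\eta$ a spatial one-form, such that
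 \begin{gather*}
 (\eta,E_\omega,\Phi,\nabla_{\partial_t}\Phi,\Psi)|_{t=0}=(\eta^0,E^0,\Phi^0,\Phi^1,\Psi^0),\\
 \eta\in C^0([0,\infty),H^{k+1}),\qquad E_\omega,B_\omega,\Phi,\Psi\in C^0([0,\infty),H^{k+1})\cap C^1([0,\infty),H^k).
 \end{gather*}
 It is unique even among triplets for which these norms are only locally bounded in time.
 \item The solution obeys
 \begin{equation}\label{eq-uniform}
 \sup_{t\ge0}\big(\|\eta\|_{k+1}+\|\tilde u\|_{k+1}+\|\widetilde\nabla_{\partial_\tau}\tilde u\|_k\big)\le C\varepsilon,
 \end{equation}
 and it decays uniformly: $|E_\omega|+|\Phi|\le Cs^{-1}$ and $|\Psi|\le Cs^{-3/2}$.
 \item For each $\alpha\in C^0([0,\infty),H^{k+2}(\Ad P))$ there is a unique bundle automorphism $f$ over $[0,\infty)\times\Sigma$ that is the identity at $t=0$ and satisfies $(f\omega)(\partial_t)=\alpha$. The transformed fields form a conformal Standard Model triplet with the same regularity and decay, where $\eta$ now means the spatial part of $f\omega-\omega^0$. If $(f\omega)(\partial_\tau)=s\alpha$ is bounded in $H^{k+2}$, then the supremum in \eqref{eq-uniform} is finite for them as well.
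\end{enumerate}
\end{Thm}

The constants depend on $k$, the bounds in Definition \ref{def-expanding}, the values $s(0)$ and $s'(0)$, and the couplings. They do not depend on $\sigma^0$.

\begin{Rem}
This is \cite[Theorem 1.1]{BS}. The order $k+1$ is the one used in the proof there. We have stated the uniform bounds separately from continuity in time, since \cite{BS} builds them into the symbols $C^0,C^1$ and proves them for the rescaled fields and the time $\tau$. They carry over to the original variables as follows.

If the derivatives of $N$ are measured with $\tilde g_t$, then \eqref{eq-uniform} bounds $E_\omega,B_\omega,\Phi,\Psi$ uniformly in $H^{k+1}$. (Our proof uses these derivatives only on bounded time intervals, where $g_t$ serves equally well.) The $t$-derivatives of these fields are then uniformly bounded in $H^k$ if $s'/s^2$ is bounded; for this purpose \cite{BS} assumes that $s'/s$ is bounded. Such a condition is necessary, because $\Phi=\mathrm{const}/s$ is a solution when $\tilde g$ is a flat torus, $N=1$ and $\lambda=0$. Similarly, the uniform bound in (iii) cannot hold for all bounded $\alpha$. For $G=\mathbf U(1)$ and $\alpha$ independent of $t$, the automorphism adds $\diff(t\alpha)$ to the connection.
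\end{Rem}

\subsection{Past work and present approach}

We list, in order of appearance, the works whose ideas we use or which are closest to ours.
\begin{enumerate}
 \item Choquet-Bruhat and Christodoulou \cite{CBC} solved the Yang--Mills--Higgs--Dirac system on Minkowski space for small data, using conformal invariance to make the time interval finite. The same principle underlies \cite{Fr,GM}.
 \item The temporal gauge was used by Eardley and Moncrief \cite{EM} on Minkowski space. On curved spacetimes it was used by Choquet-Bruhat and Segal \cite{CBS}, through a third order system, and by Chru\'sciel and Shatah \cite{CS}.
 \item Wave maps and Dirac-wave maps on spacetimes with integrable $1/s$ were treated by Choquet-Bruhat \cite{CB} and by Branding and Kr\"oncke \cite{BK}.
 \item Coupling a wave equation for the curvature to a transport equation for the connection is a standard device in temporal gauge, see Oh \cite[\S10.1]{Oh}. In Lorenz gauge, Selberg and Tesfahun \cite{ST} iterate with the curvature as an independent unknown and identify it afterwards. Liu and Wang \cite{LW} do the same for a first order system in temporal gauge.
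 \item Branding and Sobak \cite{BS} gave the only earlier proof of Theorem \ref{thm-main} that we know. They obtain a local solution from a first order system in nine unknown fields and propagate its constraints in three steps. They then pass to wave equations, split the one for the curvature into electric and magnetic parts, prove nonlinear energy estimates sector by sector, and conclude by continuation.
\end{enumerate}

The analytic obstacle is that $J$ contains $\nabla_\omega\Phi$. It therefore lies only in $H^k$, while the curvature has to be estimated in $H^{k+1}$. As in \cite{BS}, the remedy is that $\diff_\omega J$ also lies in $H^k$. Our simplification is to use the resulting wave equations for the construction itself. They have the form ``linear wave operator $=$ polynomial vanishing to second order'', so Banach's fixed point theorem applies on the whole interval $0\le\tau<T$, and the coefficients of the polynomial never have to be computed. The errors in the original equations then solve one homogeneous symmetric hyperbolic system, and hence vanish.

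We quote no result from \cite{BS}. Besides classical identities of differential geometry, we use only the scalar Sobolev inequalities, density of test sections, and solvability of linear wave equations with smooth data.

\subsection{Organization}

Notation is fixed in \S\ref{sec-conventions}, and \S\ref{sec-structure} derives two identities for the current. The foliation and its Sobolev spaces are the subject of \S\ref{sec-foliation}. The linear estimates are in \S\ref{sec-linear}, and Theorem \ref{thm-main} is proved in \S\ref{sec-proof}.

\section{Conventions and preliminaries}\label{sec-conventions}

The signature is $(-+++)$, and $\Box_\omega=\tr\nabla_\omega^2$. Hermitian products are antilinear in the first argument. Clifford multiplication satisfies $X\cdot X\cdot\psi=-h(X,X)\psi$ and is symmetric for the invariant, indefinite product on spinors.

Let $e_0,\dots,e_3$ be an orthonormal frame with $e_0$ the future unit normal of the slices, and let $e^\mu$ be its dual. Norms are always taken with positive definite products: $\langle\psi_1,e_0\cdot\psi_2\rangle$ on spinors, and the product induced by $h+2e^0\otimes e^0$ on tensors.

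Both $\dirac_\omega$ and $\diff_\omega+\diff_\omega^*$ have the form $\gamma(e^\mu)(\nabla_\omega)_{e_\mu}$, where $\gamma(\theta)=\theta^\sharp\cdot{}$ on spinors and $\gamma(\theta)=\theta\wedge{}-\theta^\sharp\iprod{}$ on forms. For the positive definite products, $\gamma(e^0)$ is a symmetric involution, and each $\gamma(e^i)$, $i=1,2,3$, is skew and anticommutes with it. Hence for either operator $\mathcal D_\omega$,
\begin{equation}\label{eq-dirac-type}
 \gamma(e^0)\mathcal D_\omega=(\nabla_\omega)_{e_0}+A^i(\nabla_\omega)_{e_i},\qquad A^i=\gamma(e^0)\gamma(e^i)\ \text{ symmetric}.
\end{equation}
By the Lichnerowicz and Weitzenb\"ock formulas, $\dirac_\omega^2$ and $\diff_\omega\diff_\omega^*+\diff_\omega^*\diff_\omega$ differ from $-\Box_\omega$ by terms of order zero that are linear in $(\Riem_h,F_\omega)$.

For any $\Ad P$-valued two-form $F$, the Ricci identity gives
\begin{equation}\label{eq-squares}
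 \diff_\omega\diff_\omega F=[F_\omega\wedge F],\qquad \diff_\omega^*\diff_\omega^*F=-\tfrac12[(F_\omega)^{\mu\nu},F_{\mu\nu}].
\end{equation}
Both right-hand sides vanish for $F=F_\omega$.

We write $a*b$ for a real bilinear expression with constant coefficients in frames as above, built from the metric, $e_0$, Clifford multiplication and the couplings. The same notation is used for more factors.

\section{Geometric structure of the equations}\label{sec-structure}

\subsection{Fields and couplings}

Fix an $\Ad$-invariant inner product on the Lie algebra of $G$, and unitary representations $\rho$ on $W$ and $\chi=\chi_+\oplus\chi_-$ on $V=V_+\oplus V_-$. With $S_\pm$ the chiral spinor bundles and $\mathscr S_\pm=P\times_{\chi_\pm}V_\pm$, set
\[
 \Hig=P\times_\rho W,\qquad \Fer_\pm=(S_+\otimes\mathscr S_\pm)\oplus(S_-\otimes\mathscr S_\mp).
\]
The Yukawa map $\Y:W\to\mathfrak u(V)$ is real linear and $G$-equivariant, and each $\Y_\phi$ interchanges $V_+$ and $V_-$. Thus $\Y_\Phi$ and $\dirac_\omega$ both map $\Fer_\pm$ to $\Fer_\mp$. We abbreviate $\rho_*(\xi)\Phi$ and $\chi_*(\xi)\Psi$ by $\xi\Phi$ and $\xi\Psi$, so that equivariance gives $\Y_{\xi\Phi}=\xi\Y_\Phi-\Y_\Phi\xi$. The sources in \eqref{eq-sm} are defined by
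\begin{align}
 \langle J(X),\xi\rangle&=-\Re\langle(\nabla_\omega)_X\Phi,\xi\Phi\rangle+\tfrac12\Im\langle X\cdot\Psi,\xi\Psi\rangle,\label{eq-J}\\
 2\Re\langle\phi,y(\Psi)\rangle&=\langle\Psi,i\Y_\phi\Psi\rangle,\nonumber
\end{align}
for all $X\in TM$, $\xi\in\Ad P$ and $\phi\in\Hig$. In \cite{BS}, $y(\Psi)$ is denoted by $\langle\Psi,i\Y^-\Psi\rangle$.

\subsection{Derivatives of the current}

\begin{Lem}\label{lem-current}
For arbitrary $(\omega,\Phi,\Psi)$,
\begin{equation}\label{eq-dJ}
 \diff_\omega J=F_\omega*\Phi*\Phi+\nabla_\omega\Phi*\nabla_\omega\Phi+\Psi*\nabla_\omega\Psi .
\end{equation}
If \eqref{eq-higgs} holds and $\Theta=\dirac_\omega\Psi+\Y_\Phi\Psi$, then
\begin{equation}\label{eq-divJ}
 \langle\diff_\omega^*J,\xi\rangle=-\Im\langle\Theta,\xi\Psi\rangle .
\end{equation}
\end{Lem}

\begin{proof}
Differentiate \eqref{eq-J} at a point where $X$ and $\xi$ are parallel. After antisymmetrization, second derivatives of $\Phi$ occur only through their commutator $\rho_*(F_\omega)\Phi$. This gives \eqref{eq-dJ}. Taking the trace instead, and using that $\xi$ is skew and Clifford multiplication is symmetric, we get
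\[
 \langle\diff_\omega^*J,\xi\rangle=\Re\langle\Box_\omega\Phi,\xi\Phi\rangle-\Im\langle\dirac_\omega\Psi,\xi\Psi\rangle .
\]
Since $\Re\langle\Phi,\xi\Phi\rangle=0$, equation \eqref{eq-higgs} turns the first term into
\[
 \Re\langle y(\Psi),\xi\Phi\rangle=\tfrac i2\langle\Psi,(\xi\Y_\Phi-\Y_\Phi\xi)\Psi\rangle=-\Im\langle\Y_\Phi\Psi,\xi\Psi\rangle.\qedhere
\]
\end{proof}

\subsection{Conformality}\label{sec-conformal}

Let $\tilde h=\Omega^2h$, $\widetilde\Phi=\Omega^{-1}\Phi$ and $\widetilde\Psi=\Omega^{-3/2}\Psi$. The classical transformation laws in dimension four (cf.\ \cite{CBC}) are
\begin{gather*}
 \tilde\diff{}_\omega^*F_\omega=\Omega^{-2}\diff_\omega^*F_\omega,\qquad \widetilde{\dirac}_\omega\widetilde\Psi=\Omega^{-5/2}\dirac_\omega\Psi,\\
 (\widetilde\Box_\omega-\tfrac16\widetilde{\Scal})\widetilde\Phi=\Omega^{-3}(\Box_\omega-\tfrac16\Scal)\Phi .
\end{gather*}
Clifford multiplication by vectors is multiplied by $\Omega$, and $\Re\langle\Phi,\xi\Phi\rangle=0$, so $\tilde J=\Omega^{-2}J$. The remaining terms of \eqref{eq-sm} are homogeneous of the matching weights. Hence \eqref{eq-sm} is conformally invariant.

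We take $\Omega=(Ns)^{-1}$. The rescaled initial data at $t=0$ are
\[
 \eta^0,\qquad sE^0,\qquad Ns\,\Phi^0,\qquad Ns^2\,\Phi^1+s\,\partial_t(Ns)\,\Phi^0,\qquad (Ns)^{3/2}\,\Psi^0 .
\]
They satisfy the Gauss constraint for $\tilde h$, and \eqref{eq-small} with $C\varepsilon$ in place of $\varepsilon$.

\emph{From here until \S\ref{sec-back} we use only the rescaled metric, fields and data, and omit the tildes.} Thus $h=-\diff\tau^2+g_\tau$ with $0\le\tau<T<\infty$. We assume \eqref{eq-small} for the original data, with $\varepsilon\le1$. We fix an interval $I=[0,T']$ with $T'<T$. Constants $C$ are independent of $T'$, $\varepsilon$ and $\sigma^0$.

\section{Gaussian foliations and Sobolev spaces}\label{sec-foliation}

\subsection{The adapted connection}

Let $\nabla$ be the Levi-Civita or spin connection, twisted by $\omega^0$. Projecting it onto the summands of $TM=\R\partial_\tau\oplus T\Sigma$ gives a metric connection $\bar\nabla$, which lifts to spinors. The difference $\nabla-\bar\nabla$ is linear in $\sff$ and vanishes in the direction $\partial_\tau$. Since $\bar\nabla\partial_\tau=0$, the positive definite products and all $*$-products are $\bar\nabla$-parallel.

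We write $\dot v=\bar\nabla_{\partial_\tau}v$, and $D$ for the spatial part of $\bar\nabla$. On spatial tensors, $D$ is the Levi-Civita connection of $g_\tau$. A spatial $\Ad P$-valued form $v$ is also a curve of forms on $\Sigma$. Its ordinary derivative $\partial_\tau v$ satisfies $\dot v=\partial_\tau v+\sff*v$.

A \emph{coefficient} is a $*$-polynomial, possibly with constant term, in
\begin{equation}\label{eq-background}
 \Riem_g,\qquad\sff,\qquad D\sff,\qquad\dot\sff,\qquad F_{\sigma^0}.
\end{equation}
Coefficients are smooth, and we denote all of them by $c$. By the Gauss, Codazzi and Riccati equations \cite[\S4]{BGM}, the curvatures of $\nabla$ and $\bar\nabla$ are coefficients. Consequently
\begin{equation}\label{eq-commutators}
 [\bar\nabla_{\partial_\tau},D]v=c*v+c*Dv,\qquad D^2_{ij}v-D^2_{ji}v=c*v,
\end{equation}
and inserting $\nabla=\bar\nabla+\sff*{}$ into $\tr\nabla^2$ gives
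\begin{equation}\label{eq-box}
 -\Box_{\omega^0}v=\ddot v-\tr D^2v+c*(v,\dot v,Dv).
\end{equation}

\subsection{Sobolev spaces}

On each slice let $\|v\|_m^2=\sum_{\ell\le m}\int_\Sigma|D^\ell v|^2\,\diff v_{g_\tau}$. For spinors, using $\nabla$ in place of $\bar\nabla$ gives an equivalent norm when $m\le k+1$, by the bound on $\sff$. By Definition \ref{def-expanding}(iii), the metrics $g_\tau$ are complete and uniformly equivalent. For the same reason, the norms $\|\cdot\|_m$, $m\le k+2$, of a fixed tensor on $\Sigma$ with values in a bundle associated to $P^\Sigma$ are uniformly equivalent for all $\tau$.

Under our assumptions of bounded geometry, smooth compactly supported sections are dense in $H^m$ for $m\le k+2$, see \cite{Ei}. The space $C^0(I,H^m)$ is the completion of the smooth compactly supported sections over $I\times\Sigma$ in the norm $\sup_I\|\cdot\|_m$, and $v\in C^1(I,H^m)$ means $v,\dot v\in C^0(I,H^m)$. On a noncompact interval we require this on every compact subinterval.

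\begin{Lem}\label{lem-products}
Let $m\ge2$. Then
\[
 \|v\|_{L^\infty}\le C\|v\|_2,\qquad \|D^ia*D^jv\|_0\le C\|a\|_m\|v\|_m\quad(i+j\le m).
\]
Every coefficient satisfies $|c|\le C$ and $\|D^ic*D^jv\|_0\le C\|v\|_k$ for $i+j\le k$.
\end{Lem}

\begin{proof}
On a complete three-manifold with bounded curvature and positive injectivity radius, scalar functions obey the embeddings $H^1\subset L^6$ and $W^{1,6}\subset L^\infty$ \cite[Theorem 2.21]{Au}. Applied to $g_0$, they hold uniformly for all $g_\tau$. By Kato's inequality $|\diff|v||\le|Dv|$, they hold with the same constants for any metric connection. Hence $\|v\|_{L^4}\le C\|v\|_1$ and $\|v\|_{L^\infty}\le C\|v\|_2$. For the product, use $L^\infty\times L^2$ if $i=0$ or $j=0$. Otherwise $i,j\le m-1$, and we use $L^4\times L^4$.

The first four fields in \eqref{eq-background} are bounded in $C^k$. The fifth,
\[
 F_{\sigma^0}=F_{\sigma^0+\eta^0}-\diff_{\sigma^0}\eta^0-\tfrac12[\eta^0\wedge\eta^0],
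\]
is bounded in $H^k$ by \eqref{eq-small}. So each coefficient is the sum of a term bounded in $C^k$ and a term bounded in $H^k$, and the last claim follows.
\end{proof}

\section{Linear energy estimates}\label{sec-linear}

\subsection{General energy estimate}

Let $H^1(I\times\Sigma)$ be the space of sections with $v,\dot v,Dv\in L^2(I\times\Sigma)$.

\begin{Lem}\label{lem-energy}
Let $Lv=\dot v+A^iD_iv$, where $A=e_i\otimes A^i$ is $\bar\nabla$-parallel and each $A^i$ is symmetric. Then
\begin{equation}\label{eq-energy}
 \|v(\tau)\|_m\le C\Big(\|v(0)\|_m+\int_0^\tau\|Lv\|_m\,\diff\tau'\Big),\qquad\tau\in I,
\end{equation}
for $m=0$ and $v\in H^1(I\times\Sigma)$, and for $m=k$ and $v$ smooth with compact support. In particular, if $v\in H^1(I\times\Sigma)$, $v(0)=0$ and $|Lv|\le\mathrm{const}\cdot|v|$, then $v=0$.
\end{Lem}

\begin{proof}
Let $v$ be smooth with compact support. As $2\Re\langle A^iD_iv,v\rangle$ is a divergence,
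\[
 \frac{\diff}{\diff\tau}\|v\|_0^2\le2\|Lv\|_0\|v\|_0+C\|v\|_0^2,
\]
where the last term comes from the volume form. Gr\"onwall's inequality and $T<\infty$ give \eqref{eq-energy} for $m=0$. Since the slices are complete, such $v$ are dense in $H^1(I\times\Sigma)$, and the estimate extends to that space. The last assertion follows by Gr\"onwall's inequality.

By \eqref{eq-commutators} we have $[L,D]v=c*v+c*Dv$. Hence for $\ell\le k$ the commutator $[L,D^\ell]v$ is a sum of terms $D^ic*D^jv$ with $i+j\le\ell$. Its $L^2$-norm is at most $C\|v\|_k$ by Lemma \ref{lem-products}. Apply the case $m=0$ to each $D^\ell v$, sum over $\ell\le k$, and use Gr\"onwall's inequality once more.
\end{proof}

\subsection{The linear Cauchy problem}

Our unknown is a pair $w=(u,\eta)$. Here $\eta$ is a spatial $\Ad P$-valued one-form, and $u=(F,\Phi,\Psi)$, where $F$ is an arbitrary $\Ad P$-valued two-form on spacetime. Put
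\[
 jw=(u,\dot u,Du,\eta,D\eta),\qquad\|w\|_\X=\sup_I\|jw\|_k,
\]
and let $\X$ be the completion of the smooth compactly supported pairs over $I\times\Sigma$. Define
\[
 \W u=\big((\diff_{\omega^0}\diff_{\omega^0}^*+\diff_{\omega^0}^*\diff_{\omega^0})F,\ (-\Box_{\omega^0}+\tfrac16\Scal)\Phi,\ \dirac_{\omega^0}^2\Psi\big).
\]
By the Weitzenb\"ock formulas, $\W u=-\Box_{\omega^0}u+c*u$. We consider the linear system
\begin{equation}\label{eq-linear}
 \W u=b,\qquad\partial_\tau\eta=\partial_\tau\iprod F .
\end{equation}
The operator
\[
 L_0(u,p,q,\eta,\zeta)=(\dot u,\ \dot p-\tr Dq,\ \dot q-Dp,\ \dot\eta,\ \dot\zeta)
\]
is of the type in Lemma \ref{lem-energy}. Every distributional solution of \eqref{eq-linear} satisfies
\begin{equation}\label{eq-jet}
 L_0(jw)=c*jw+(0,b,0,0,0).
\end{equation}
Indeed, the first component is trivial, the second is \eqref{eq-box}, and the third is \eqref{eq-commutators}. The fourth is $\dot\eta=\partial_\tau\iprod F+\sff*\eta$. The fifth follows by applying $D$ to the fourth and using \eqref{eq-commutators}.

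\begin{Prop}\label{prop-linear}
There is a linear map $\mathcal S$ that assigns to $a\in H^{k+1}\times H^k\times H^{k+1}$ and $b\in C^0(I,H^k)$ a solution $w\in\X$ of \eqref{eq-linear} with $(u,\dot u,\eta)|_{\tau=0}=a$. It satisfies
\[
 \|\mathcal S(a,b)\|_\X\le C_0\big(\|a\|+\sup\nolimits_I\|b\|_k\big),
\]
with $C_0$ independent of $T'$ and $\sigma^0$.
\end{Prop}

\begin{proof}
We use the following result \cite[Theorem 3.2.11]{BGP}. For a normally hyperbolic operator on a globally hyperbolic manifold, the Cauchy problem with smooth compactly supported source and data on a spacelike Cauchy hypersurface has a unique smooth solution. This solution is supported in the union of the causal future and past of their supports.

If $a$ and $b$ are smooth with compact support, this result provides $u$, and $\eta$ is found by integration. The slices are Cauchy hypersurfaces, so $w$ has compact support in $I\times\Sigma$. The estimate follows from \eqref{eq-jet}, Lemma \ref{lem-energy} with $m=k$, Lemma \ref{lem-products} and Gr\"onwall's inequality. The map extends to all $(a,b)$ by density.
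\end{proof}

\section{Proof of the main theorem}\label{sec-proof}

\subsection{Evolution equations}

For a pair $w=(u,\eta)$ put $\omega=\omega^0+\eta$ and define the errors
\[
 Z=F-F_\omega,\qquad K=(\diff_\omega+\diff_\omega^*)F-J,\qquad\Theta=\dirac_\omega\Psi+\Y_\Phi\Psi .
\]
The form $K$ has parts $K_1=\diff_\omega^*F-J$ and $K_3=\diff_\omega F$ of degrees one and three. Our goal is to solve \eqref{eq-higgs} together with $Z=0$, $K=0$ and $\Theta=0$. We first solve the \emph{reduced system}
\begin{subequations}\label{eq-reduced}
\begin{align}
 (\diff_\omega\diff_\omega^*+\diff_\omega^*\diff_\omega)F&=\diff_\omega J,\label{eq-red-F}\\
 (-\Box_\omega+\tfrac16\Scal)\Phi&=-\lambda|\Phi|^2\Phi-y(\Psi),\label{eq-red-Phi}\\
 \dirac_\omega^2\Psi&=-\dirac_\omega(\Y_\Phi\Psi),\label{eq-red-Psi}\\
 \partial_\tau\eta&=\partial_\tau\iprod F .\label{eq-red-eta}
\end{align}
\end{subequations}
Note that
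\begin{equation}\label{eq-curvature}
 F_\omega=F_{\sigma^0}+\diff\tau\wedge\partial_\tau\eta+\diff_{\sigma^0}\eta+\tfrac12[\eta\wedge\eta],
\end{equation}
so \eqref{eq-red-eta} says exactly that $Z$ is spatial.

\begin{Lem}\label{lem-polynomial}
The reduced system is equivalent to
\begin{equation}\label{eq-polynomial}
 \W u=Q(jw),\qquad\partial_\tau\eta=\partial_\tau\iprod F,
\end{equation}
where $Q(jw)$ is a finite sum of terms $c*jw*\dots*jw$, each with at least two factors $jw$.
\end{Lem}

\begin{proof}
Assume \eqref{eq-red-eta}. Then $\nabla u$ and $\nabla\eta$ are both of the form $c*jw$. Since $\nabla_\omega=\nabla+\eta*{}$, the left-hand sides of \eqref{eq-red-F}--\eqref{eq-red-Psi} equal
\[
 \W u+\eta*\nabla u+\nabla\eta*u+\eta*\eta*u .
\]
The right-hand side of \eqref{eq-red-F} has the required form by \eqref{eq-dJ} and \eqref{eq-curvature}. That of \eqref{eq-red-Phi} plainly does, and that of \eqref{eq-red-Psi} is $\nabla_\omega\Phi*\Psi+\Phi*\nabla_\omega\Psi$.
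\end{proof}

We call a solution of \eqref{eq-polynomial} \emph{regular} if $\|jw\|_k$ is bounded on $I$. Then $jw$ is bounded pointwise, and \eqref{eq-jet} with $b=Q(jw)$ shows that $jw\in H^1(I\times\Sigma)$. Thus $w$ is locally in $W^{1,\infty}\cap H^2$ on spacetime. The identities in Lemmas \ref{lem-current} and \ref{lem-polynomial} and in \eqref{eq-squares} involve at most two derivatives of $w$, and are linear in the second derivatives. By local mollification they hold for all $w$ of this regularity.

\subsection{Initial data and constraints}\label{sec-data}

At $\tau=0$ we prescribe
\[
 \eta=\eta^0,\qquad F=\diff\tau\wedge E^0+F_{\sigma^0+\eta^0},\qquad\Phi=\Phi^0,\qquad\dot\Phi=\Phi^1,\qquad\Psi=\Psi^0 .
\]
It remains to choose $\dot F$ and $\dot\Psi$. Writing $F=\diff\tau\wedge E+B$, we have
\[
 K_1=\dot E+\dots,\qquad K_3=\diff\tau\wedge\dot B+\dots,\qquad\Theta=-\partial_\tau\cdot\dot\Psi+\dots,
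\]
where the omitted terms contain neither $\dot F$ nor $\dot\Psi$. So there is exactly one choice of $\dot E,\dot B,\dot\Psi$ for which the spatial part of $K_1$, the form $\partial_\tau\iprod K_3$ and $\Theta$ vanish at $\tau=0$. This choice is a polynomial in $(u,Du,\eta)|_{\tau=0}$ without constant term. By Lemma \ref{lem-products}, the complete data $a=(u,\dot u,\eta)|_{\tau=0}$ therefore satisfy
\[
 \|a\|\le C_1\varepsilon .
\]
The other two components of $K$ vanish at $\tau=0$ as well. The equation $K_1(\partial_\tau)=0$ is the Gauss constraint, and the spatial part of $K_3$ is $\diff_{\sigma^0+\eta^0}F_{\sigma^0+\eta^0}=0$. By \eqref{eq-curvature} we conclude that, for a solution of \eqref{eq-reduced} with data $a$,
\begin{equation}\label{eq-initial}
 (K,\Theta,Z)|_{\tau=0}=0 .
\end{equation}

\subsection{Global existence for the reduced system}

By Lemma \ref{lem-products}, the map $w\mapsto Q(jw)$ is Lipschitz on bounded sets from $\X$ to $C^0(I,H^k)$. (It preserves smoothness and compact support, and so passes to the completions.) Since $Q$ vanishes to second order, $Q(0)=0$ and
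\[
 \sup\nolimits_I\|Q(jw)-Q(jw')\|_k\le C_2\,r\,\|w-w'\|_\X\qquad\text{if }\ \|w\|_\X,\|w'\|_\X\le r\le1 .
\]
Put $r=2C_0C_1\varepsilon$, and choose $\varepsilon$ so small that $r\le1$ and $C_0C_2r\le\frac12$. This choice does not depend on $T'$ or $\sigma^0$. By Proposition \ref{prop-linear}, the map
\[
 w\longmapsto\mathcal S(a,Q(jw))
\]
sends the closed ball of radius $r$ in $\X$ to itself and has Lipschitz constant at most $\frac12$ there. Its fixed point is a regular solution with data $a$, and
\begin{equation}\label{eq-bound}
 \sup\nolimits_I\|jw\|_k\le2C_0C_1\varepsilon .
\end{equation}

\subsection{Propagation of constraints}

We claim that $v=(K,\Theta,Z)$ vanishes. We have $\dirac_\omega\Theta=0$ by \eqref{eq-red-Psi}. The form $(\diff_\omega+\diff_\omega^*)K$ has parts of degrees zero, two and four. The part of degree two is $\diff_\omega K_1+\diff_\omega^*K_3$, which vanishes by \eqref{eq-red-F}. Inserting $F=F_\omega+Z$ into \eqref{eq-squares} and using \eqref{eq-divJ}, we find for the other two
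\[
 \diff_\omega^*K_1=F_\omega*Z+\Psi*\Theta,\qquad\diff_\omega K_3=F_\omega*Z .
\]
Finally, $K_3=\diff_\omega Z$ by the Bianchi identity. Since $Z$ and $\eta$ are spatial, $\partial_\tau\iprod\diff_\omega Z=\partial_\tau Z$. Altogether
\begin{equation}\label{eq-errors}
 (\diff_\omega+\diff_\omega^*)K=F_\omega*Z+\Psi*\Theta,\qquad\dirac_\omega\Theta=0,\qquad\partial_\tau Z=\partial_\tau\iprod K_3 .
\end{equation}
Multiply the first two equations by $\gamma(\diff\tau)$ and use \eqref{eq-dirac-type}. Since $F_\omega$, $\Psi$, $\eta$ and $\sff$ are bounded, we obtain $|Lv|\le C|v|$ for an operator $L$ as in Lemma \ref{lem-energy}.

Apart from the summand $-F_{\sigma^0}$ of $Z$, every term of $v$ is a product of factors $jw$ and $\sff$, with at least one factor $jw$. Now $F_{\sigma^0}$ and $jw$ are bounded and lie in $H^1(I\times\Sigma)$, while $\sff$, $D\sff$ and $\dot\sff$ are bounded. Hence $v\in H^1(I\times\Sigma)$, and \eqref{eq-initial} and Lemma \ref{lem-energy} give $v=0$.

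Thus $F=F_\omega$, and $(\omega,\Phi,\Psi)$ solves \eqref{eq-sm} on $I\times\Sigma$ with the prescribed data.

\subsection{Uniqueness}

Consider another triplet on $I\times\Sigma$, in temporal gauge and with the same data. Form the corresponding pair $w'$, with $F'$ the curvature of $\omega^0+\eta'$, and suppose that $\|jw'\|_k$ is bounded. No smallness is assumed.

The Higgs equation gives $\ddot\Phi'\in L^2$. The Yang--Mills, Bianchi and Dirac equations express $\dot F'$ and $\dot\Psi'$ through $(u',Du',\eta')$, so that $\ddot F',\ddot\Psi'\in L^2$ too. Hence $w'$ is locally in $W^{1,\infty}\cap H^2$. Its errors $K,\Theta,Z$ vanish, so it solves \eqref{eq-reduced}. It is therefore a regular solution, and by \S\ref{sec-data} its data are $a$.

Now $v=jw-jw'\in H^1(I\times\Sigma)$ vanishes at $\tau=0$, and \eqref{eq-jet} gives
\[
 |L_0v|\le C|v|+|Q(jw)-Q(jw')|\le\mathrm{const}\cdot|v|,
\]
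because $jw$ and $jw'$ are bounded. By Lemma \ref{lem-energy}, $w'=w$.

\subsection{Return to the original spacetime}\label{sec-back}

By uniqueness, the solutions for different $T'<T$ agree where they overlap. They define a solution on $[0,T)\times\Sigma$, that is, for all $t\ge0$. By \S\ref{sec-conformal}, undoing the rescaling \eqref{eq-rescaled} gives a solution for the original metric. On bounded $t$-intervals the rescaling and its inverse preserve the spaces in Theorem \ref{thm-main}(i), so (i) is proved.

Estimate \eqref{eq-bound} is \eqref{eq-uniform}. By Lemma \ref{lem-products} it bounds $sE_\omega$, $Ns\,\Phi$ and $(Ns)^{3/2}\Psi$ pointwise. Since $1/N$ is bounded, this proves (ii).

\subsection{Construction of the bundle automorphism}

Choose a faithful unitary representation $\varrho$ of $G$ on $\C^n$ that contains $\rho$, $\chi$ and the complexified adjoint representation as summands. An automorphism $f$ is the same as a section $U$ of $P\times_G\End(\C^n)$ with values in $\varrho(G)$. It acts on the fields by multiplication with $U$, and
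\[
 \varrho_*(f\omega-\omega)=-(\nabla_\omega U)U^{-1}.
\]
As $\omega$ has no temporal component, the conditions in (iii) read
\[
 \partial_tU=-\varrho_*(\alpha)U,\qquad U|_{t=0}=1 .
\]
Over each point of $\Sigma$ this linear equation has a unique solution, and that solution stays in $\varrho(G)$. We may also read it as an equation for $U-1$ in $H^{k+2}(\Sigma,\tilde g_0)$, which is a Banach algebra by Lemma \ref{lem-products}. Hence
\[
 U-1\in C^1([0,\infty),H^{k+2}),\qquad\|U(t)-1\|_{k+2}\le\exp\Big(C\int_0^t\|\alpha\|_{k+2}\,\diff t'\Big)-1,
\]
and the same holds for $U^{-1}=U^*$.

The transformed fields are $UE_\omega$, $UB_\omega$, $U\Phi$ and $U\Psi$. The spatial part $\eta_f$ of $f\omega-\omega^0$ is given by
\[
 \varrho_*(\eta_f)=U\varrho_*(\eta)U^*-(DU)U^* .
\]
By Lemma \ref{lem-products}, all of them have the regularity stated in (i). The equations \eqref{eq-sm} and the pointwise norms are gauge invariant, so the new triplet is a solution with the same decay.

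Finally, suppose that $s\alpha$ is bounded in $H^{k+2}$. Then $\int_0^\infty\|\alpha\|_{k+2}\,\diff t\le T\sup_t\|s\alpha\|_{k+2}<\infty$. Hence $U-1$ and $\partial_\tau U=-\varrho_*(s\alpha)U$ are uniformly bounded in $H^{k+2}$, and the supremum in \eqref{eq-uniform} stays finite. This completes the proof of Theorem \ref{thm-main}.\qed

\end{document}
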